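# Decomposability and the Sample Size Needed by Information Criteria for Gaussian Graphical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended Bayesian information criterion (EBIC) is a standard tool for choosing the graph of a Gaussian graphical model. Foygel and Drton proved it consistent for decomposable graphs when the sample size $n$ is large compared with $p\log p$, where $p$ is the number of variables. We determine, up to constant factors, the sample size it needs for graphs of bounded degree, under their regularity condition and with edge strengths bounded below. For decomposable graphs the answer is $\log p$. For general graphs it is $p^2/\log p$, so their theorem becomes false if decomposability is dropped. Raising the penalty per edge by a multiple of $p^2/n$ lowers the requirement to order $p$. No penalty does better: when $n\le p$, every criterion of the form "deviance plus a function of the graph" is inconsistent, although other methods recover the graph from $O(\log p)$ observations.

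## 1 Introduction

A Gaussian graphical model on $p$ variables consists of the normal distributions whose inverse covariance matrix $\Theta$ vanishes outside the diagonal and the edge set $E$ of a graph [1]. We consider the recovery of $E$ from $n$ independent observations by minimizing an information criterion
$$
\mathrm{IC}_\tau(E)=-2l_n(\hat\Theta(E))+\tau|E|,\tag{1}
$$
where $l_n(\hat\Theta(E))$ is the maximized log-likelihood. The choice $\tau=\log n+4\gamma\log p$ gives the EBIC of Foygel and Drton [2], who adapted it from regression [3].

The consistency theorem of [2] has two restrictions. All graphs must be decomposable, and $p\log p$ must be of smaller order than $n$. In applications the criterion is used without either. Hence we ask whether penalizing the full likelihood is a valid way to select a sparse graph in high dimensions.

The answer depends sharply on decomposability. We keep the regularity condition of [2], and we fix an upper bound on the degrees and a lower bound on the edge strengths. The following sample sizes are then necessary and sufficient, up to constants, for uniform consistency.

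| Graphs | Criterion | Sample size |
|---|---|---|
| decomposable | EBIC | $\log p$ |
| all | EBIC | $p^2/\log p$ |
| all | best possible penalty on the graph | $p$ |

No method improves on the order $\log p$ [4], and the regression-based method of Misra, Vuffray and Lokhov [5] attains it for all graphs in our class. The last two rows therefore reflect a defect of information criteria, which need exponentially more data than the problem requires. The failure is local: the true graph loses to a graph that differs from it in one edge.

For decomposable graphs, the closest work after [2] is Bayesian. Niu, Pati and Mallick [6] obtain posterior selection consistency with $p=o(n^{1/3})$. Lee and Cao [7] allow $p\gg n$, but limit the number of edges to order $(n/\log p)^{1/3}$, which excludes connected graphs. Zhou and Chang [8] cover connected directed graphs with $p\gg n$, under a minimum-signal condition imposed for every ordering of the variables. Other work uses BIC-type criteria to tune penalized estimators [9] or applies them one node at a time [10].

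The quantity $p^2/n$ is familiar from likelihood theory with many parameters [11, 12, 13], and our local expansion is of the type developed there. The accumulation of many small biases goes back to Neyman and Scott [14]. Our contribution on this side is to show that the worst case occurs in a graphical model of degree five with strong edges and bounded variances, and to prove a matching bound uniformly over all candidate graphs.

## 2 Consistency and inconsistency of information criteria

### 2.1 Notation and definitions

The observations are drawn from $N(0,\Sigma)$, where $\Theta_0=\Sigma^{-1}$ has edge set $E_0$. With $S$ the sample covariance matrix,
$$
l_n(\Theta)=\tfrac n2\,[\log\det\Theta-\operatorname{tr}(S\Theta)].
$$
As in [2], let $\sigma^2_{\max}$ be the largest diagonal entry of $\Sigma$, let $\lambda_{\max}$ be the largest eigenvalue of $\Theta_0$, and let $\theta_0$ be the smallest absolute entry of $\Theta_0$ on $E_0$.

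Let $\mathcal G_d$ be the set of graphs on $p$ nodes with maximum degree at most $d$, and let $\mathcal D_d$ be the set of its decomposable members. The class $\mathcal P(d,C,\theta)$ consists of all positive definite $\Theta_0$ with
$$
E_0\in\mathcal G_d,\qquad \sigma^2_{\max}\lambda_{\max}\le C,\qquad \theta_0\ge\theta\lambda_{\max}.\tag{2}
$$
In this class every edge has absolute partial correlation at least $\theta$, and the sample size condition of [2] reduces to $p\log p=o(n)$.

All limits are taken as $n,p\to\infty$ with $d,C,\theta$ fixed. "With high probability" means with probability tending to one, uniformly in the true model. A criterion is *consistent over* a set of graphs if, for true models in $\mathcal P(d,C,\theta)$ with $E_0$ in that set, $E_0$ is its unique minimizer over the set with high probability. It *fails* if, along some sequence of such models, the probability that $E_0$ is a minimizer tends to zero.

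For a candidate graph $E$ put
$$
j=|E\setminus E_0|,\qquad r=|E_0\setminus E|,\qquad \mathrm{LR}(E)=2l_n(\hat\Theta(E))-2l_n(\hat\Theta(E_0)).
$$

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Frobenius inner product and norm. Let $L(E)$ be the space of symmetric matrices supported on $E$ and the diagonal. For symmetric $D$ put $\tilde D=\Sigma^{1/2}D\Sigma^{1/2}$, and let $\tilde L(E)$ be the image of $L(E)$. Set $Z=\Theta_0^{1/2}S\Theta_0^{1/2}-I$. Then
$$
2l_n(\Theta_0+D)-2l_n(\Theta_0)=n f(\tilde D),\qquad
f(\Delta)=\log\det(I+\Delta)-\operatorname{tr}\Delta-\langle Z,\Delta\rangle.\tag{3}
$$
The positive constants $c$ and $K$ may change from line to line.

### 2.2 Main result

**Main Theorem.** *Fix $d,C,\theta$ and $\epsilon>0$. There are constants $c,K>0$ such that the following hold.*

*(a) $\mathrm{IC}_\tau$ is consistent over $\mathcal D_d$ if*
$$
(4+\epsilon)\log p\le\tau\le cn.
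$$

*(b) $\mathrm{IC}_\tau$ is consistent over $\mathcal G_d$ if*
$$
(4+\epsilon)\log p+Kp^2/n\le\tau\le cn.
$$

*There are also absolute constants $c_*,\theta_*>0$ such that, whenever $d\ge6$, $C\ge400$ and $\theta\le\theta_*$, the following hold.*

*(c) $\mathrm{IC}_\tau$ fails over $\mathcal G_d$ if $n=o(p^2)$ and $\tau\le c_*p^2/n$.*

*(d) If $n\le p$, the criterion $-2l_n(\hat\Theta(E))+\mathrm{pen}_{n,p}(E)$ fails over $\mathcal G_d$ for every choice of nonrandom real functions $\mathrm{pen}_{n,p}$.*

To apply this to the EBIC, fix $\gamma$ and suppose that $\log n+4\gamma\log p\ge(4+2\epsilon)\log p$. For $p=n^\kappa$ this amounts to the condition $\gamma>1-\frac1{4\kappa}$ of [2], and any $\gamma>1$ qualifies whatever the growth of $p$. With constants that may now depend on $\gamma$, the EBIC is consistent over $\mathcal D_d$ when $n\ge K\log p$, and over $\mathcal G_d$ when $n\ge Kp^2/\log p$. By (c), for every fixed $\gamma$ it fails over $\mathcal G_d$ when $n\le cp^2/\log p$.

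In the scaling $p=n^\kappa$, the theorem of [2] requires $\kappa<1$. We find that every $\kappa$ is allowed for decomposable graphs, and exactly $\kappa\le\frac12$ for general graphs.

The proof rests on three statements about likelihood ratios. The first two bound the gain from false edges and the loss from missing edges, for all candidates at once. Their constants depend only on $d,C,\theta,\epsilon$.

**Theorem 1.** *Let $\Theta_0\in\mathcal P(d,C,\theta)$, $E_0\in\mathcal D_d$ and $n\ge K\log p$. With high probability,*
$$
\mathrm{LR}(E)\le(4+\epsilon)\,j\log p-cnr\qquad\text{for all }E\in\mathcal D_d.
$$

**Theorem 2.** *Let $\Theta_0\in\mathcal P(d,C,\theta)$ and $n\ge Kp$. With high probability,*
$$
\mathrm{LR}(E)\le j\,\big[(4+\epsilon)\log p+Kp^2/n\big]-cnr\qquad\text{for all }E\in\mathcal G_d.
$$

The third shows that the term $p^2/n$ is needed. When $n\le p$, the evidence for an edge can even be stronger when the edge is absent than when it is present.

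**Theorem 3.** *There are absolute constants $c_*,\theta_*>0$ with the following property. If $n=o(p^2)$, there are graphs $E_0$ and $E_1=E_0\cup\{e\}$ in $\mathcal G_6$ such that $\Lambda=2l_n(\hat\Theta(E_1))-2l_n(\hat\Theta(E_0))$ satisfies:*

*(i) under some model in $\mathcal P(6,400,\theta_*)$ with graph $E_0$, with high probability $\Lambda>c_*\min(n,p^2/n)$;*

*(ii) if $n\le p$, under some model in $\mathcal P(6,400,\theta_*)$ with graph $E_1$, with high probability $\Lambda<c_*n$.*

*Proof of the Main Theorem.* We have
$$
\mathrm{IC}_\tau(E)-\mathrm{IC}_\tau(E_0)=\tau(j-r)-\mathrm{LR}(E).
$$
Apply Theorem 1 or 2 with $\epsilon/2$. If $c$ is small enough and $K$ large enough, the conditions in (a) or (b) imply the sample size hypothesis of that theorem. They also make the displayed difference positive whenever $j+r\ge1$. This proves (a) and (b).

For (d), if $\mathrm{pen}(E_1)-\mathrm{pen}(E_0)\le c_*n$, then $E_1$ beats the true graph under the model in (i). Otherwise $E_0$ beats the true graph under the model in (ii). Part (c) follows from (i) when $n>p$, and from (d) when $n\le p$. ∎

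Section 3 constructs the model behind Theorem 3. The three theorems are proved in Section 5.

## 3 A model in which the likelihood prefers a false edge

Let $A_1,\dots,A_m$ be an orthonormal basis of $\tilde L(E_0)$, let $\Pi_0$ be the orthogonal projection onto this space, and put
$$
B=\sum_{i=1}^mA_i^2.
$$
For a non-edge $e$, let $D_e$ be the symmetric matrix with ones in the two positions of $e$ and zeros elsewhere. Put
$$
A_e=\frac{\tilde D_e-\Pi_0\tilde D_e}{\|\tilde D_e-\Pi_0\tilde D_e\|}.
$$
Lemma 4 below shows that fitting the other parameters shifts the score for $e$ by about $2\langle A_e,B\rangle/n$. Always $|\langle A_e,B\rangle|\le\operatorname{tr}B=m$. We construct a model that attains this order. All constants in this section are absolute.

### 3.1 Design

Let $q$ be large and odd. There is a 3-regular graph on $\{0,\dots,q\}$ whose Laplacian $\mathcal L$ has second smallest eigenvalue at least $1/6$. Indeed, for a random 3-regular graph this eigenvalue is at least $3-2\sqrt2-o(1)$ with probability tending to one [15]. Put
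$$
J=\mathcal L+\frac{I}{12(q+1)}.
$$
Then $0\preceq J^{-1}-12\cdot\mathbf 1\mathbf 1^T\preceq6I$, so every entry of $J^{-1}$ lies in $[6,18]$.

The model has $7q+2$ variables: $a=(a_0,\dots,a_q)$, $b=(b_0,\dots,b_q)$, and $y_k,u_k,u_k',v_k,v_k'$ for $1\le k\le q$. Define $\Theta_*$ by the quadratic form
$$
a^TJa+b^TJb+\sum_{k=1}^q\Big[y_k^2+(u_k-y_k-a_k)^2+(u_k'-y_k+a_k)^2+(v_k-y_k-b_k)^2+(v_k'-y_k+b_k)^2\Big].
$$
Define $\Theta_0$ by adding $(a_0-b_0)^2$ to this form. Under either matrix, the $5q$ linear forms that are squared in the brackets are independent standard normal variables, independent of $(a,b)$. Under $\Theta_*$ the vectors $a$ and $b$ are also independent.

The products $y_ka_k$ and $y_kb_k$ cancel. Hence $E_0$ consists of the two copies of the 3-regular graph, the edge $\{a_0,b_0\}$, and for each $k\ge1$ the two four-cycles
$$
a_k-u_k-y_k-u_k'-a_k,\qquad b_k-v_k-y_k-v_k'-b_k.
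$$
The maximum degree is five and all nonzero off-diagonal entries are $\pm1$. Row sums give $\lambda_{\max}\le11$, and $\Sigma\preceq\Theta_*^{-1}$ gives $\sigma^2_{\max}\le20$.

Let $z$ and $z'$ be the columns of $\Theta_*^{-1}$ indexed by $a_0$ and $b_0$. Then $z$ is supported on the nodes $a_k,u_k,u_k'$, and $z'$ on the nodes $b_k,v_k,v_k'$. The only edge between these two supports is $\{a_0,b_0\}$. With $\omega=(J^{-1})_{00}$ and $\rho=1/(1+2\omega)\ge1/37$, the Sherman–Morrison formula gives
$$
\Sigma=\Theta_*^{-1}-\rho(z-z')(z-z')^T,\qquad \operatorname{Cov}(a_k,b_k)\ge\tfrac{36}{37}.\tag{4}
$$

### 3.2 Results

**Proposition 1.** *For large $q$, this model has a non-edge $e$ with $|\langle A_e,B\rangle|\ge cq$.*

*Proof.* Make $L(E_0)$ a Euclidean space with squared norm
$$
Q(D)=\|\tilde D\|^2=\operatorname{tr}(\Sigma D\Sigma D)=\tfrac12\operatorname{Var}(X^TDX),\qquad X\sim N(0,\Sigma).
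$$
Let $D_i$ be the orthonormal basis with $\tilde D_i=A_i$, and put
$$
N=\sum_iD_i\Sigma D_i=\Theta_0^{1/2}B\,\Theta_0^{1/2}.
$$
For any vectors $x,x'$ we have $x^TD_ix'=\langle A_i,\Theta_0^{1/2}xx'^T\Theta_0^{1/2}\rangle$. Bessel's inequality therefore gives
$$
\sum_i(x^TD_ix')^2\le(x^T\Theta_0x)(x'^T\Theta_0x').\tag{5}
$$
A given column of the matrices $D_i$ is supported on at most six fixed positions. By (5), each diagonal entry of $N$ is at most $36\,\sigma^2_{\max}\lambda^2_{\max}$. Since $N\succeq0$, all its entries are $O(1)$.

*Step 1: an involution that stretches $q$ directions.* Let $R$ be the symmetric orthogonal matrix that changes the sign of $a$ and swaps $u_k$ with $u_k'$ for all $k$. The map $D\mapsto RDR$ is a linear involution of $L(E_0)$. Its singular values $s_1,\dots,s_m$ with respect to $Q$ thus have product one.

Put $w_k^\pm=(v_k-v_k')\pm(u_k-u_k')$. These variables are jointly independent of $(y_1,\dots,y_q)$, and $w_k^\pm$ equals $2(b_k\pm a_k)$ plus independent noise of variance four. By (4),
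$$
\operatorname{Var}w_k^+-\operatorname{Var}w_k^-=16\operatorname{Cov}(a_k,b_k)>15,\qquad\operatorname{Var}w_k^-\le148.
$$
The matrices $D$ with quadratic form $\sum_k\alpha_ky_kw_k^-$ make up a $q$-dimensional subspace of $L(E_0)$. On this subspace,
$$
Q(RDR)=\tfrac12\sum_k\alpha_k^2\operatorname{Var}w_k^+\ \ge\ 1.1\cdot\tfrac12\sum_k\alpha_k^2\operatorname{Var}w_k^-=1.1\,Q(D).
$$
So at least $q$ of the numbers $s_i^2$ are at least $1.1$. Using $\sum_i\log s_i^2=0$ and $x-1-\log x\ge0$, we obtain
$$
\sum_iQ(RD_iR)-m=\sum_i\big(s_i^2-1-\log s_i^2\big)\ge\frac q{250}.\tag{6}
$$

*Step 2: a direction orthogonal to the model.* We have $R\Theta_*R=\Theta_*$, $Rz=-z$ and $Rz'=z'$. By (4),
$$
R\Sigma R=\Sigma-2\Gamma,\qquad \Gamma=\rho(zz'^T+z'z^T).
$$
Since $Q(RDR)=\operatorname{tr}[(\Sigma-2\Gamma)D(\Sigma-2\Gamma)D]$,
$$
\sum_iQ(RD_iR)-m=-4\operatorname{tr}(\Gamma N)+8\rho^2\sum_i\Big[(z^TD_iz')^2+(z^TD_iz)(z'^TD_iz')\Big].
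$$
The last sum is $O(1)$ by (5) and Cauchy–Schwarz, because $z^T\Theta_0z=z'^T\Theta_0z'=\omega+\omega^2$. With (6), this gives $\operatorname{tr}(\Gamma N)\le-q/1000+O(1)$.

Let $T$ be $\Gamma$ with its two entries at $\{a_0,b_0\}$ set to zero. Then $T$ vanishes on the diagonal and on $E_0$. Hence $T^\circ=\Theta_0^{1/2}T\Theta_0^{1/2}$ is orthogonal to $\tilde L(E_0)$. The entries of $\Gamma$ and $N$ are bounded, so
$$
\langle T^\circ,B\rangle=\operatorname{tr}(TN)\le-q/1000+O(1).\tag{7}
$$

*Step 3: reduction to one edge.* The vectors $\Theta_0z$ and $\Theta_0z'$ are bounded and supported on $\{a_0,b_0\}$. Consequently $M=\Theta_0T\Theta_0$ has bounded entries, and it is supported on the eight nodes formed by $a_0$, $b_0$ and their neighbors. Now $\tilde M=T^\circ$ and $\Pi_0T^\circ=0$. Therefore
$$
T^\circ=\sum_eM_e\,(\tilde D_e-\Pi_0\tilde D_e),
$$
where the sum runs over at most 28 non-edges. Since $\|\tilde D_e\|\le2\sigma^2_{\max}$, this writes $T^\circ$ as a combination of at most 28 matrices $A_e$ with bounded coefficients. By (7), one of them satisfies the claim. ∎

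## 4 Discussion

Informally, each $y_k$ offers an indirect route from $a$ to $b$. Its true effect is zero, but its fitted effect is a product of two correlated estimation errors, and so has mean of order $1/n$. Correlations within $a$ and within $b$ do not decay with distance, so the $q$ effects add up. One false edge can offset part of the total, and it gains order $n(q/n)^2$ in log-likelihood. In a decomposable model the maximized likelihood is a sum of local terms, and nothing accumulates.

Estimation is affected too. In the model of Theorem 3(ii), the maximum likelihood estimator computed with the true graph misses an entry of $\Theta$ by a constant; see the remark at the end of Section 5.

The results have limits. The degree is fixed, and the constants are far too crude to guide practice at moderate sample sizes. The lower bounds concern the worst case in the class (2). Our example satisfies the regularity condition of [2], but its condition number grows with $q$, and we claim no failure for models with bounded condition number. We do not address the cost of searching over graphs. It would be of interest to know whether exact marginal likelihoods, or information criteria for Ising models at low temperature, break down in the same way.

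## 5 Proofs

### 5.1 Preliminaries

We use four lemmas, proved in the Appendix. The first is a standard tail bound.

**Lemma 1.** *Let $\Pi$ be the projection onto a fixed $k$-dimensional space of symmetric matrices. For $0<\delta<1$ and $x>0$, with probability at least $1-(3/\delta)^ke^{-x}$,*
$$
\|\Pi Z\|\le(1-\delta)^{-1}\big(2\sqrt{x/n}+2x/n\big).
$$

The second shows that the costs of missing edges add up. Write $\phi_\Theta$ for the density of $N(0,\Theta^{-1})$.

**Lemma 2.** *Let $\Theta$ and $\Theta'$ be positive definite and supported on a common graph in $\mathcal G_{2d}$. Suppose there are $r$ edges $\{v,w\}$ with $\Theta'_{vw}=0$ and $|\Theta_{vw}|\ge\theta\sqrt{\Theta_{vv}\Theta_{ww}}$. Then*
$$
\int\sqrt{\phi_\Theta\phi_{\Theta'}}\le\exp\Big(-\frac{\theta^2r}{64d^2}\Big),\qquad
\mathrm{KL}(\phi_\Theta\,\|\,\phi_{\Theta'})\ge\frac{\theta^2r}{32d^2}.
$$

The third is deterministic, and its implied constants are absolute.

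**Lemma 3.** *Let $E_1\supseteq E_0$, let $\Pi_i$ project onto $\tilde L(E_i)$, and put $\eta_i=\|\Pi_iZ\|$ for $i=0,1$. If $\eta_1\le1/10$, then $f$ has a maximizer $\Delta_i$ on $\tilde L(E_i)$ with $\|\Delta_i\|\le4\eta_i$. Moreover,*
$$
\begin{aligned}
\sqrt{2\,\mathrm{LR}(E_1)/n}&=(1+O(\eta_1))\,\|\Delta_1-\Delta_0\|\\
&=(1+O(\eta_1))\,\big\|(\Pi_1-\Pi_0)\big(Z-(\Pi_0Z)^2\big)\big\|+O(\eta_0^3).
\end{aligned}
$$

In the fourth, $Z$, $A_e$ and $B$ are still defined from $\Theta_0$, but the data may come from a nearby distribution.

**Lemma 4.** *Let $m=\dim L(E_0)\to\infty$ and $E_1=E_0\cup\{e\}$. Suppose the observations are centered Gaussian with covariance $\Sigma^{1/2}\Omega\Sigma^{1/2}$, where $\|\Omega-I\|\le K_0m/n$. If $m/n$ is below a constant depending only on $K_0$, then with high probability*
$$
\sqrt{2\,\mathrm{LR}(E_1)/n}=\Big|\langle A_e,\Omega-I\rangle-\tfrac2n\langle A_e,B\rangle\Big|+O\big((m/n)^{3/2}\big)+O_P(n^{-1/2}),
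$$
*with implied constants depending only on $K_0$.*

We also need a classical fact, used in [2] as well. Let $H\subseteq E$ both lie in $\mathcal D_d$, and let the data follow a distribution in the model $H$. By Porteous [16] and Eriksen [17], for $n>d+1$ we have the stochastic inequality
$$
2l_n(\hat\Theta(E))-2l_n(\hat\Theta(H))\ \le_{\mathrm{st}}\ \frac n{n-d-1}\,\chi^2_{|E\setminus H|}.\tag{8}
$$

### 5.2 Proofs of the theorems

*Proof of Theorem 1.* Rescale so that $\lambda_{\max}=1$. Then $\Sigma\succeq I$, and its diagonal entries are at most $C$.

*Step 1: locality.* Let $g$ be a function on sets of nodes with $g(\emptyset)=0$. For $E\in\mathcal D_d$, let $g[E]$ be the sum of $g$ over the maximal cliques minus its sum over the separators of a junction tree. By Möbius inversion, write $g(U)=\sum_{U'\subseteq U}\hat g(U')$. The cliques containing a given nonempty complete set form a subtree, which has one more vertex than it has edges. Hence
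$$
g[E]=\sum_{U\text{ complete in }E}\hat g(U).
$$
This is the characteristic imset representation [18]. An edge lies in at most $2^{d-1}$ complete sets, and each of these has at most $2^{d+1}$ subsets. So for $E,E'\in\mathcal D_d$,
$$
|g[E]-g[E']|\le4^d\,|E\triangle E'|\max_{|U|\le d+1}|g(U)|.\tag{9}
$$

We apply this to the two functions
$$
\begin{aligned}
g(U)&=-n\big[\log\det\Sigma_U+\operatorname{tr}(\Sigma_U^{-1}S_U)\big],\\
h(U)&=n\big[\operatorname{tr}(\Sigma_U^{-1}S_U)-|U|-\log\det(\Sigma_U^{-1}S_U)\big],
\end{aligned}
$$
where the subscript denotes a principal submatrix. Let $\Theta_E\in L(E)$ be the positive definite matrix whose inverse agrees with $\Sigma$ on the cliques of $E$. In particular $\Theta_{E_0}=\Theta_0$. The clique–separator factorization [1, Section 5.3] gives
$$
2l_n(\Theta_E)=g[E],\qquad 2l_n(\hat\Theta(E))=g[E]+h[E].\tag{10}
$$

Let $\mathcal A$ be the event that
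$$
\|\Sigma_U^{-1/2}S_U\Sigma_U^{-1/2}-I\|\le K\sqrt{(\log p)/n}\qquad\text{for all }|U|\le d+1.
$$
Lemma 1, applied to each marginal with $x=(d+2)\log p$, shows that $\mathcal A$ has high probability. By the hypothesis on $n$, we may assume that the right side is at most $1/2$. On $\mathcal A$ we then have $|g(U)|\le Kn$ and $0\le h(U)\le K\log p$.

*Step 2: a bound with a crude constant.* By Lemma 2,
$$
\mathbb E\exp\{\tfrac12[l_n(\Theta_E)-l_n(\Theta_0)]\}\le e^{-cnr}.
$$
There are at most $p^{2k}$ graphs with $j+r=k$. Apply Markov's inequality with failure probability $p^{-3k}$ to each of them. With high probability,
$$
g[E]-g[E_0]\le12(j+r)\log p-cnr\qquad\text{for all }E\in\mathcal D_d.
$$
Combine this with (9), (10) and $n\ge K\log p$. We obtain constants $K_1,c_1$ such that, with high probability,
$$
\mathrm{LR}(E)\le K_1j\log p-2c_1nr\qquad\text{for all }E\in\mathcal D_d.
$$
This proves the claim for graphs with $K_1j\log p\le c_1nr$. The remaining graphs satisfy
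$$
nr<K_2\,j\log p,\qquad K_2=K_1/c_1.\tag{11}
$$
For these it suffices to show $\mathrm{LR}(E)\le(4+\epsilon/2)j\log p$, because (11) then gives the claim with $c=\min\{c_1,\epsilon/(2K_2)\}$.

*Step 3: the constant four.* Let $0<\delta<1/(2d)$ be chosen below. The constants in the displays of this step do not depend on $\delta$. By enlarging the constant in the hypothesis on $n$, we may assume that (11) implies $r\le\delta j$.

Fix $E$ satisfying (11). Form $H$ from $E_0$ by deleting every edge that touches an endpoint of an edge in $E_0\setminus E$. Then $H$ is an induced subgraph of $E_0$ together with isolated nodes, so it is decomposable. Also
$$
H\subseteq E\cap E_0,\qquad |E_0\setminus H|\le2dr,\qquad |E\setminus H|\le2j.
$$
Put
$$
Y=2l_n(\hat\Theta(E))-2l_n(\hat\Theta(H)),\qquad V=2l_n(\Theta_0)-2l_n(\Theta_H).
$$
On $\mathcal A$, (9)–(11) give
$$
\mathrm{LR}(E)=Y-V-(h[E_0]-h[H])\le Y-V+K\delta j\log p,\qquad V\le Kj\log p.
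$$
The likelihood ratio of $\Theta_0$ to $\Theta_H$ is $e^{V/2}$, and (8) applies under $\Theta_H$. For large $n$, therefore,
$$
\mathbb E_{\Theta_0}\big[e^{(1-\delta)(Y-V)/2}\mathbf 1_{\mathcal A}\big]
=\mathbb E_{\Theta_H}\big[e^{(1-\delta)Y/2}e^{\delta V/2}\mathbf 1_{\mathcal A}\big]
\le(2/\delta)^j\,p^{K\delta j}.
$$
For each $j\ge1$, at most $p^{2j+2\delta j}$ graphs have $r\le\delta j$. By Markov's inequality, the probability that $\mathcal A$ holds and $Y-V>(4+\epsilon/4)j\log p$ for some $E$ satisfying (11) is at most
$$
\sum_{j\ge1}\Big[(2/\delta)\,p^{\,2+2\delta+K\delta-(1-\delta)(2+\epsilon/8)}\Big]^j.
$$
Choose $\delta$ so small that the exponent of $p$ is negative and $K\delta\le\epsilon/4$. Then the sum tends to zero, and the required bound follows. ∎

*Proof of Theorem 2.* Fix a small $\delta>0$, depending on $\epsilon$ and $\theta$. We distinguish two ranges of $j$.

*Case 1: $j\log p\le\delta^2n$.* Put $E_1=E\cup E_0$. Since $\dim L(E_0)\le(d+1)p$, Lemma 1 gives $\eta_0\le K\sqrt{p/n}$ with high probability. The projection $\Pi_1-\Pi_0$ has rank $j$, and there are at most $p^{2j}$ choices for it. Lemma 1 with $x=(2+\delta)j\log p$ and a union bound show that, with high probability,
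$$
\|(\Pi_1-\Pi_0)Z\|\le(1+O(\delta))\sqrt{8j\log p/n}
$$
for all $E$ in this case. If $n/p$ exceeds a large enough constant, then $\eta_1=O(\delta)$. Lemma 3 now yields
$$
\sqrt{\mathrm{LR}(E_1)}\le(1+O(\delta))\,2\sqrt{j\log p}+Kp/\sqrt n.
$$
Square this using $(x+y)^2\le(1+\delta)x^2+(1+1/\delta)y^2$, and note that $\mathrm{LR}(E_1)=0$ when $j=0$. We get
$$
\mathrm{LR}(E_1)\le j\,\big[(4+\epsilon)\log p+Kp^2/n\big].\tag{12}
$$

Next, $\|\Delta_1\|\le4\eta_1$ implies
$$
|\hat\Theta(E_1)_{vw}-(\Theta_0)_{vw}|\le4\eta_1\sqrt{(\Theta_0)_{vv}(\Theta_0)_{ww}}\qquad\text{for all }v,w.
$$
For small $\delta$, every edge of $E_0$ thus has absolute partial correlation at least $\theta/2$ under $\hat\Theta(E_1)$. The likelihood equations say that $\operatorname{tr}(SD)=\operatorname{tr}(\hat\Theta(E_1)^{-1}D)$ for all $D\in L(E_1)$. So for every positive definite $\Theta\in L(E)$, Lemma 2 gives
$$
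l_n(\hat\Theta(E_1))-l_n(\Theta)=n\,\mathrm{KL}(\phi_{\hat\Theta(E_1)}\,\|\,\phi_\Theta)\ge cnr.
$$
With (12), this settles Case 1.

*Case 2: $j\log p>\delta^2n$.* We compare the maximum of the likelihood with an average, by the shrinking argument used for universal portfolios [19]. Let $\mu_E$ be the uniform distribution on the bounded convex set
$$
\mathcal K_E=\{\Theta\in L(E):\ \Theta\succ0,\ \operatorname{tr}(\Sigma\Theta)\le2p\},
$$
and put
$$
I_E=\int\exp\{\tfrac12[l_n(\Theta)-l_n(\Theta_0)]\}\,d\mu_E(\Theta).
$$
Lemma 2 gives $\mathbb E I_E\le e^{-cnr}$. Since $|\mathcal G_d|\le p^{dp}$, with probability at least $1-1/p$ we have $I_E\le p^{dp+1}e^{-cnr}$ for all $E\in\mathcal G_d$.

For $n\ge Kp$ we also have $\frac12\Sigma\preceq S\preceq2\Sigma$ with high probability [20, Theorem II.13]. Then $\hat\Theta(E)$ exists, and it lies in $\mathcal K_E$ because $\operatorname{tr}(S\hat\Theta(E))=p$.

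Let $\zeta=1/(np)$. The subset $(1-\zeta)\hat\Theta(E)+\zeta\mathcal K_E$ of $\mathcal K_E$ has measure at least $\zeta^{(d+1)p}$. On this subset,
$$
l_n(\Theta)\ge l_n(\hat\Theta(E))+\tfrac n2\,[\,p\log(1-\zeta)-4\zeta p\,]\ge l_n(\hat\Theta(E))-3.
$$
Comparing with the upper bound on $I_E$ gives
$$
\mathrm{LR}(E)\le2l_n(\hat\Theta(E))-2l_n(\Theta_0)\le Kp\log(np)-cnr.
$$
As $j\le dp$, this case arises only if $n<dp\log p/\delta^2$. Hence $p\log(np)=O(p\log p)$, whereas $jp^2/n>\delta^2p^2/\log p$. The claim follows for large $p$. ∎

*Proof of Theorem 3.* Let $q$ be the largest odd integer not exceeding $c_0\min(n,p)$, where $c_0\le1/8$ is a small absolute constant chosen below. Then $q^2/n\to\infty$.

Take the model of Section 3 and the non-edge $e$ of Proposition 1. Add independent standard normal variables to reach dimension $p$. These are isolated in both graphs and do not affect $\Lambda$, so we apply Lemma 4 to the original $7q+2$ variables, for which $m=18q+6$.

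Put $\beta=2\langle A_e,B\rangle/n$. There is an absolute constant $c_2>0$ with
$$
c_2q/n\le|\beta|\le2m/n.
$$
Lemma 4 with $\Omega=I$ gives
$$
\sqrt{2\Lambda/n}\ge c_2q/n-K(q/n)^{3/2}-O_P(n^{-1/2}).
$$
If $c_0$ is small enough, then $\Lambda\ge c_2^2q^2/(8n)$ with high probability. This proves (i) with $c_*=c_0^2c_2^2/16$.

For (ii), we give $e$ the strength that cancels the bias. Let
$$
\alpha=\langle A_e,\tilde D_e\rangle=\min_{D\in L(E_0)}\|\tilde D_e-\tilde D\|.
$$
Since $\|\tilde D_e-\tilde D\|\ge\|D_e-D\|/\lambda_{\max}$, we have $\sqrt2/11\le\alpha\le40$. Put $t=-\beta/\alpha$ and $\Theta_1=\Theta_0+tD_e$. Then $cq/n\le|t|\le Kq/n$.

For small $c_0$ we have $\frac34\Theta_0\preceq\Theta_1\preceq\frac54\Theta_0$. If $n\le p$, then $q/n\to c_0$, so $|t|$ is bounded below by an absolute constant. Thus $\Theta_1$ has graph $E_1$, and both models lie in $\mathcal P(6,400,\theta_*)$ for an absolute $\theta_*>0$.

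Under $\Theta_1$, the matrix in Lemma 4 is
$$
\Omega=(I+t\tilde D_e)^{-1}=I-t\tilde D_e+O(t^2),
$$
with the error in Frobenius norm. So $\|\Omega-I\|\le Km/n$ and $\langle A_e,\Omega-I\rangle-\beta=O(t^2)$. Lemma 4 gives
$$
\sqrt{2\Lambda/n}\le K(q/n)^{3/2}+O_P(n^{-1/2}).\tag{13}
$$
For small $c_0$, with high probability $\Lambda\le c_2^2q^2/(32n)<c_*n$. ∎

*Remark.* In case (ii), $\hat\Theta(E_0)$ vanishes at $e$. Lemma 3 and (13) then give
$$
|\hat\Theta(E_1)_e|\le\lambda_{\max}\|\Delta_1-\Delta_0\|\le Kc_0^{3/2}+o_P(1).
$$
For small $c_0$ this is less than half the true magnitude $|t|$. So the maximum likelihood estimator is entrywise inconsistent even when the graph is known.

## A Appendix

*Proof of Lemma 1.* Let $U$ be symmetric with $\|U\|=1$ and eigenvalues $\lambda_i$. Then $\langle U,Z\rangle$ is distributed as $n^{-1}\sum_i\lambda_i(\chi^2_{n,i}-n)$, with independent chi-square variables. For $|s|<1/2$ we have $\log\mathbb E e^{s(\chi_1^2-1)}\le s^2/(1-2|s|)$. Hence
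$$
\log\mathbb E e^{s\langle U,Z\rangle}\le\frac{s^2/n}{1-2s/n}\qquad(0<s<n/2).
$$
Chernoff's bound gives $P\{\langle U,Z\rangle>2\sqrt{x/n}+2x/n\}\le e^{-x}$. Now take a union bound over a $\delta$-net of the unit sphere of the subspace, of size at most $(3/\delta)^k$. ∎

*Proof of Lemma 2.* Choose edges greedily among the $r$ given ones. After each choice, discard all edges touching its endpoints or their neighbors. Each choice removes at most $8d^2$ edges. We obtain at least $r/(8d^2)$ disjoint pairs, with no edge of the graph between different pairs.

Condition on all other variables. Under both distributions the pairs are then independent, and their precision matrices are the corresponding $2\times2$ blocks $F$ of $\Theta$ and $F'$ of $\Theta'$. Here $F'$ is diagonal. Whatever the conditional means, the squared Hellinger affinity of one pair is at most
$$
\frac{\sqrt{\det F\,\det F'}}{\det\frac12(F+F')}.
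$$
Define $x,w>0$ by $x^2=F'_{11}F'_{22}/(F_{11}F_{22})$ and $w^2=1-F_{12}^2/(F_{11}F_{22})\le1-\theta^2$. By Cauchy–Schwarz,
$$
(F_{11}+F'_{11})(F_{22}+F'_{22})\ge F_{11}F_{22}(1+x)^2.
$$
The squared affinity is therefore at most
$$
\frac{4xw}{x^2+2x+w^2}\le\frac{2w}{1+w}\le\sqrt w\le e^{-\theta^2/4}.
$$
Multiply over the pairs and integrate over the other variables, whose marginal affinity is at most one. This gives the first bound. The second follows from Jensen's inequality in the form $\mathrm{KL}\ge-2\log\int\sqrt{\phi_\Theta\phi_{\Theta'}}$. ∎

*Proof of Lemma 3.* The function $f$ is strictly concave on $\{\Delta\succ-I\}$, with $f(0)=0$. For $\|\Delta\|<1$, the eigenvalues of its negative Hessian lie between $(1+\|\Delta\|)^{-2}$ and $(1-\|\Delta\|)^{-2}$.

If $\eta_i=0$, then $\Delta_i=0$. Otherwise, for $\Delta\in\tilde L(E_i)$ with $\|\Delta\|=4\eta_i\le0.4$,
$$
f(\Delta)\le\eta_i\|\Delta\|-\frac{\|\Delta\|^2}{2(1.4)^2}<0.
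$$
By concavity, the maximizer exists and lies inside this sphere.

For $\|\Delta\|\le0.4$,
$$
\nabla f(\Delta)=(I+\Delta)^{-1}-I-Z=-Z-\Delta+\Delta^2+O(\|\Delta\|^3).
$$
The equation $\Pi_0\nabla f(\Delta_0)=0$ gives $\Delta_0=-\Pi_0Z+O(\eta_0^2)$. Since $(\Pi_1-\Pi_0)\Delta_0=0$, it follows that
$$
G:=\Pi_1\nabla f(\Delta_0)=-(\Pi_1-\Pi_0)\big(Z-(\Pi_0Z)^2\big)+O(\eta_0^3).
$$
On the segment from $\Delta_0$ to $\Delta_1$, the negative Hessian restricted to $\tilde L(E_1)$ has eigenvalues $1+O(\eta_1)$, bounded away from zero. Also $\Pi_1\nabla f(\Delta_1)=0$. Therefore
$$
\|G\|=(1+O(\eta_1))\|\Delta_1-\Delta_0\|,\qquad f(\Delta_1)-f(\Delta_0)=\tfrac12(1+O(\eta_1))\|\Delta_1-\Delta_0\|^2.
$$
By (3), $\mathrm{LR}(E_1)=n[f(\Delta_1)-f(\Delta_0)]$, and the result follows. ∎

*Proof of Lemma 4.* Write $\Pi_0Z=\Pi_0(\Omega-I)+\xi$, where
$$
\xi=\frac1n\sum_{k=1}^n\xi_k,\qquad \xi_k=\Pi_0(x_kx_k^T-\Omega),
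$$
and the $x_k$ are independent $N(0,\Omega)$ vectors. In the basis $A_i$, the covariance matrix of $\xi_k$ has entries $2\operatorname{tr}(A_i\Omega A_{i'}\Omega)$. It equals $2I_m+O(m/n)$ in operator norm. Each coordinate of $\xi_k$ is a centered Gaussian quadratic form with bounded variance, and so has bounded fourth moment. Hence $\mathbb E\|\xi_k\|^4\le Km^2$.

Let $F$ be a symmetric bilinear form on $\tilde L(E_0)$ with operator norm at most one. Then
$$
\mathbb EF(\xi,\xi)=\frac2n\sum_iF(A_i,A_i)+O(m^2/n^2).
$$
Since the $\xi_k$ are independent and centered, and $m\le n$,
$$
\operatorname{Var}F(\xi,\xi)\le\frac{\mathbb E\|\xi_1\|^4}{n^3}+\frac{2\,\mathbb EF(\xi_1,\xi_2)^2}{n^2}\le\frac{Km}{n^2}.
$$
Taking $F(\xi,\xi)=\|\xi\|^2$ shows that $\|\xi\|^2\le4m/n$ with high probability. Taking $F(\xi,\xi)=\langle A_e,\xi^2\rangle$ shows that
$$
\langle A_e,\xi^2\rangle=\tfrac2n\langle A_e,B\rangle+O(m^2/n^2)+O_P(n^{-1/2}).
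$$
Replacing $\xi$ by $\Pi_0Z$ changes the left side by $O((m/n)^{3/2})$.

Finally, $\langle A_e,Z\rangle=\langle A_e,\Omega-I\rangle+O_P(n^{-1/2})$, so $\eta_1\le K\sqrt{m/n}$ with high probability. The projection $\Pi_1-\Pi_0$ is onto the span of $A_e$. Substituting these estimates into Lemma 3 completes the proof. ∎
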